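\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\nm}[1]{\textbf{(#1.)}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{{\rm i}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bF}{\mathbf F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Finv}{\mathcal F_s^{-1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title{Convergence of the Windowed Green Function Method\\ for Scattering in Layered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The windowed Green function method solves scattering problems in layered media by inserting a smooth cut-off of width $A$ into second-kind boundary integral equations on the unbounded interfaces. Its super-algebraic convergence has rested on formal arguments and computations. We prove that, for the standard window, the windowed equation is uniquely solvable for all large $A$ and the error on bounded sets is $O(e^{-c\sqrt A})$. This holds in two and three dimensions, at real wavenumbers, for any number of layers with locally perturbed Lipschitz interfaces, and in the presence of guided modes. For two layers we also treat both polarisations and every smooth window. The proof shows that the window couples the physical problem to problems with swapped wavenumbers, and that this coupling absorbs energy.
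\end{abstract}

\section{Introduction and statement of the main results}

This paper proves that the windowed Green function (WGF) method of \cite{BLPT,BP} converges, and identifies the mechanism by which it does so. The scattering problem and the method are set up in \S\S\ref{s:problem}--\ref{s:wgf}. In \S\ref{s:open} we describe what was known, and in \S\ref{s:results} we state the results.

\subsection{Scattering by a locally perturbed layered medium}\label{s:problem}

Let $d\in\{2,3\}$ and $m:=d-1$, and write points of $\R^d$ as $(x,y)\in\R^m\times\R$. Fix heights $y_1<\dots<y_n$ and wavenumbers $k_0,\dots,k_n>0$ with $k_{i-1}\ne k_i$. For $i=1,\dots,n$, let $D_i$ be a Lipschitz open set that agrees with $\{y<y_i\}$ outside a bounded set, and suppose that $\overline{D_i}\subset D_{i+1}$. With $D_0:=\emptyset$ and $D_{n+1}:=\R^d$, the interfaces and layers are
\[
\Gamma_i:=\partial D_i,\qquad \Gamma:=\bigcup_i\Gamma_i,\qquad \Omega_j:=D_{j+1}\setminus\overline{D_j}.
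\]
The interfaces need not be graphs. A superscript $0$ refers to the \emph{planar medium}, in which $D_i=\{y<y_i\}$; its wavenumber is the step function $k^0(y)$.

Let $\gamma_i^-$ and $\gamma_i^+$ be the Cauchy traces (Dirichlet and Neumann) on $\Gamma_i$ from inside and outside $D_i$, with the normal pointing out of $D_i$. Put
\[
[v]_i:=\gamma_i^+v-\gamma_i^-v,\qquad \{v\}_i:=\tfrac12(\gamma_i^+v+\gamma_i^-v),\qquad
\cH:=\prod_{i=1}^n H^{1/2}(\Gamma_i)\times H^{-1/2}(\Gamma_i).
\]
Without a subscript, $[v]$ and $\{v\}$ denote the corresponding $n$-tuples. For compactly supported $F\in L^2(\R^d)$ let
\[
R^0F:=\lim_{\epsilon\downarrow0}\big(-\Delta-k^0(y)^2-\ri\epsilon\big)^{-1}F;
\]
the limit exists locally in $H^1$ (see \S\ref{s:contour}). A function is \emph{outgoing} if it agrees with some $R^0F$ outside a bounded set.

\begin{defin}\nm{The scattering problem}\label{d:problem}
Given compactly supported $f\in\cH$, find an outgoing $u$, locally $H^1$ up to the boundary in each layer, such that
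\[
(\Delta+k_j^2)u=0\ \text{ in }\Omega_j\quad(0\le j\le n),\qquad [u]=f .
\]
\end{defin}

We fix open cubes $X_0\Subset X$ centred at the origin, such that $X_0$ meets every plane $y=y_i$ and contains the closure of the perturbed region. The cube $X$ may be arbitrarily large. We always assume that $\supp f\subset\overline{X_0}$.

\subsection{The windowed boundary integral equation}\label{s:wgf}

A \emph{window} is a function $w\in C_c^\infty(\R^m;[0,1])$ that equals $1$ near the origin; we write $w_A(x):=w(x/A)$. It has \emph{Gevrey order} $\theta>1$ if $|\partial^\beta w|\le C^{|\beta|+1}(\beta!)^\theta$ for all $\beta$. The standard window of the WGF literature falls from $1$ to $0$ on $c<|x|<1$ according to
\begin{equation}\label{e:standard}
w(x)=\exp\Big(\frac{2e^{-1/t}}{t-1}\Big),\qquad t=\frac{|x|-c}{1-c}.
\end{equation}
Near each end of this interval it is obtained from $e^{-1/t}$ by composition with analytic maps. It therefore has Gevrey order $2$, as do its tensor products.

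For a compactly supported density $\psi=(\psi_D,\psi_N)$ on an interface, let $\mathcal G_j\psi:=\mathcal K_j\psi_D-\mathcal V_j\psi_N$. Here $\mathcal K_j$ and $\mathcal V_j$ are the double- and single-layer potentials of the outgoing \emph{free-space} fundamental solution with wavenumber $k_j$.

\begin{defin}\nm{The WGF method}\label{d:wgf}
Find $\phi\in\cH_{\rm loc}$ such that
\begin{equation}\label{e:wgf}
\phi_i=\{v_{i-1}+v_i\}_i\qquad(1\le i\le n),
\end{equation}
where
\begin{equation}\label{e:vj}
v_j:=\mathcal G_j\big(w_A\phi_j+\tfrac12f_j\big)-\mathcal G_j\big(w_A\phi_{j+1}-\tfrac12f_{j+1}\big)
\end{equation}
and densities with index $0$ or $n+1$ are zero. The approximate field is $U_A:=v_j$ in $\Omega_j$.
\end{defin}

Equation \eqref{e:wgf} has the form $(I+\mathcal Bw_A)\phi=\ell$, with $\ell$ determined by $f$. Without the window it is the direct second-kind (M\"uller) equation for $\phi=\{u\}$. With the window it only has to be solved on the bounded set $\Gamma\cap\supp w_A$, and it then defines $\phi$ on the rest of $\Gamma$.

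\begin{remark}\nm{Plane-wave incidence}
Let $u_j^0$ be the total field in $\Omega_j^0$ produced by a plane wave incident on the planar medium, extended analytically to $\R^d$. The total field of the perturbed medium is $u_j^0+u$ in $\Omega_j$, with data $f_i:=\gamma_i^\pm(u^0_{i-1}-u^0_i)$. The corrected equations of \cite{BLPT,BP} replace the discarded part of each integral by the same integral of the planar solution. Thus, in layer $j$, they take the windowed potential of the total Cauchy data on $\Gamma$, subtract the windowed potential of $u_j^0$ on $\Gamma^0$, and add $1_{\Omega_j^0}u_j^0$. By Green's representation in the bounded regions between $\Gamma$ and $\Gamma^0$, this equals $v_j+1_{\Omega_j}u_j^0$. The corrected equations are therefore those of Definition~\ref{d:wgf}.
\end{remark}

\subsection{The convergence problem}\label{s:open}

Bruno, Lyon, P\'erez-Arancibia and Turc \cite{BLPT} introduced the method for two layers as a way of avoiding Sommerfeld integrals. It was extended to several layers in \cite{BP} and to open waveguides in \cite{BGP}. These papers report errors that decay faster than any power of $A$, and \cite{BLPT} supports this with a formal multiple-scattering analysis. We know of no proof, for real wavenumbers, that the windowed equation is solvable for all large $A$ or that its solutions converge at any rate.

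Rigorous results are available for related questions. Windowed lattice sums converge super-algebraically away from Wood anomalies \cite{BSTV}, but there the window only serves to evaluate a known Green function. Sharp truncation of integral equations on impenetrable rough surfaces is analysed in \cite{MC}. Perfectly matched layers converge exponentially in two-layer media \cite{CZ} and have been combined with integral equations \cite{LLQ}; they change the differential equation so as to create absorption.

The difficulty for the WGF method is that the window is real and the medium is lossless. The Fourier symbol of $\mathcal B$ is unbounded at $|\xi|=k_j$, and the symbol of $I+\mathcal B$ is not invertible at the propagation constants of guided modes. In two dimensions a guided mode does not decay, so the part of the density that the window removes is not small, however large $A$ is.

\subsection{Statement of the main results}\label{s:results}

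\subsubsection{Solvability and convergence}

\begin{theorem}\nm{Convergence of the WGF method}\label{t:main}
Let $w$ be a window of Gevrey order $\theta\in(1,7/3)$. There are $A_0,C,c>0$ such that, for all $A\ge A_0$ and all $f$, equation \eqref{e:wgf} has exactly one solution, and
\[
\|U_A-u\|_{H^1(X\setminus\Gamma)}\le C\exp(-cA^{1/\theta})\,\|f\|_{\cH}.
\]
Here $u$ is the solution of the problem in Definition~\ref{d:problem}, which exists and is unique. The constant $c$ depends only on $w$, $\theta$ and the planar medium.
\end{theorem}

Theorem~\ref{t:main} is proved in \S\S\ref{s:planar}--\ref{s:proofmain}. For the window \eqref{e:standard} the error is $O(e^{-c\sqrt A})$. No assumption is made about guided modes, which may even be at cut-off, or about the shape of $\supp w$.

The method of \cite{BLPT} also allows the normal derivative to jump by a constant factor, which is the second polarisation when $d=2$. Theorem~\ref{t:two} in the appendix covers this case for two layers, and gives super-algebraic convergence for every smooth window.

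\subsubsection{The window as a coupling to swapped problems}

The potential $v_j$ is also defined outside $\Omega_j$. From these values we form, for each interface, the \emph{swapped field}
\begin{equation}\label{e:V}
V_i:=v_i\ \text{ in }D_i,\qquad V_i:=-v_{i-1}\ \text{ in }\R^d\setminus\overline{D_i}.
\end{equation}
It solves the Helmholtz equation in a two-layer medium with wavenumber $k_i$ below $\Gamma_i$ and $k_{i-1}$ above. This is the reverse of the physical order.

\begin{theorem}\nm{The coupled transmission problem}\label{t:couple}
Let $\tau:=(1-w)/(1+w)$ and $\tau_A:=\tau(\cdot/A)$. If $w_Af=f$ and $\phi$ solves \eqref{e:wgf}, then $U=U_A$ satisfies $\{U\}=\frac12(1+w_A)\phi$ and
\begin{equation}\label{e:couple}
[U]_i=f_i+2\{V_i\}_i,\qquad [V_i]_i=-2\tau_A\{U\}_i .
\end{equation}
\end{theorem}

Theorem~\ref{t:couple} is proved in \S\ref{s:couple}.

\begin{remark}\nm{Origin of the approach}
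For a bounded interface, Hiptmair, Moiola and Spence \cite{HMS} expressed the inverse of the second-kind operator through the physical and swapped solution operators $S_{io}$ and $S_{oi}$. Their formula can be written as $2(I+\mathcal B)^{-1}=I+(2S_{io}-I)(2S_{oi}-I)$, and it implies that
\[
I+\mathcal Bw=(I+\mathcal B)\Big(I+(2S_{io}-I)(2S_{oi}-I)\tau\Big)\frac{1+w}2 .
\]
Theorem~\ref{t:couple} is the local form of this identity. In \cite{HMS} the swapped problem causes spurious quasi-resonances. Here it provides stability, because a planar two-layer medium guides no waves and radiates away the energy it receives.
\end{remark}

\begin{example}
Take a slab of thickness $b$ and wavenumber $k_1$ in a medium with $k_0=k_2<k_1$, and replace the window by a constant $w\in(0,1]$. Put $\mu_j=(|\xi|^2-k_j^2)^{1/2}$ and $r=(\mu_1-\mu_0)/(\mu_1+\mu_0)$. By \eqref{e:mobius} below, even modes of \eqref{e:couple} with horizontal frequency $\xi$ satisfy
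\[
re^{-\mu_1b}=1+(w^{-2}-1)(1-r^2).
\]
For $k_0<|\xi|<k_1$ the left-hand side has modulus one, and for $w=1$ the roots are the guided modes. For $w<1$ the right-hand side has real part greater than one. The guided modes thus leave the real axis as soon as the window starts to fall.
\end{example}

\begin{remark}\nm{Other ingredients, and what is not covered}
Swapped problems appear in classical uniqueness proofs for transmission integral equations \cite{KR}. Deformation of the Fourier contour is the method of \cite{Si,Cy}, and the depths of deformation that we use are those of the resonance-free regions in \cite{Ro,Ma}. We do not treat Maxwell's equations in three dimensions or junctions of distinct waveguides. For more than two layers we do not treat jumps in the normal derivative, or windows less regular than those of Theorem~\ref{t:main}.
\end{remark}

\section{Background on potentials and outgoing solutions}\label{s:background}

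\subsection{The Fredholm property}

The potential $\mathcal G_j\psi$ is locally $H^1$ on each side of its interface, satisfies the Sommerfeld condition, and has jump $\psi$ \cite[Chapters 6, 7 and 9]{McL}. These properties determine it among solutions of the Helmholtz equation off the interface.

\begin{lemma}\label{l:fredholm}
If \eqref{e:wgf} has only the zero solution for $f=0$, then it has exactly one solution for every $f$.
\end{lemma}

\begin{proof}
The substitutions $\psi=w_A\phi$ and $\phi=\ell-\mathcal B\psi$ identify solutions of \eqref{e:wgf} with solutions of $(I+w_A\mathcal B)\psi=w_A\ell$ in the subspace of $\cH$ of densities supported in $\supp w_A$. We show that $w_A\mathcal B$ is compact there. The blocks between different interfaces have smooth kernels. The $i$th diagonal block of $\mathcal B$ is the Cauchy trace of $z=(\mathcal G_{i-1}-\mathcal G_i)\psi_i$, which has no jumps. Both $z$ and $\Delta z=k_i^2\mathcal G_i\psi_i-k_{i-1}^2\mathcal G_{i-1}\psi_i$ depend compactly on $\psi_i$ in $L^2_{\rm loc}$. Hence so does $z$ in $H^2_{\rm loc}$.
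\end{proof}

\subsection{The deformed Fourier contour}\label{s:contour}

Let $k_-:=\min k_j$ and $k_+:=\max k_j$. Fix an even $\vartheta\in C_c^\infty(\R;[0,1])$ with $\vartheta(r)=1$ for $|r|\le k_++1$. For small $s>0$ put
\[
\rho_s(r):=r(1-\ri s\vartheta(r)),\qquad g(\xi):=\vartheta(|\xi|)\xi,\qquad \zeta(\xi):=\xi-\ri sg(\xi),
\]
and let $J_s:=\det D\zeta$. On this contour $\lambda:=\zeta\cdot\zeta=\rho_s(|\xi|)^2$ has imaginary part $-2s\vartheta(|\xi|)|\xi|^2\le0$. Let
\[
\mu_j:=(\lambda-k_j^2)^{1/2},\qquad \Re\mu_j\ge0\ge\Im\mu_j .
\]
As functions of $\lambda$, the $\mu_j$ extend analytically to a neighbourhood of $0$ and to $\Re\lambda>k_+^2$. With $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$, on the contour we have
\begin{equation}\label{e:mu}
|\mu_j|\ge cs^{1/2},\qquad |\nabla_\xi\mu_j|\le C\frac{\langle\xi\rangle}{|\mu_j|}\le Cs^{-1/2},\qquad |\mu_{i-1}+\mu_i|\ge c\langle\xi\rangle .
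\end{equation}
The last bound holds because $\mu_{i-1}$ and $\mu_i$ lie in the same quadrant and $k_{i-1}\ne k_i$. Here and below, constants do not depend on $s$ or $A$.

Consider the ordinary differential equation
\begin{equation}\label{e:ode}
-U''+(\lambda-k^0(y)^2)U=F\quad(y\ne y_i),\qquad [U]=p,
\end{equation}
with $F$ supported in a fixed interval. We call $U$ outgoing if it is a multiple of $e^{\mu_0y}$ for $y\ll0$ and of $e^{-\mu_ny}$ for $y\gg0$.

\begin{lemma}\label{l:ode}
There is $c_1>0$ such that, for small $s$ and $\lambda=\rho^2$ with
\[
\rho\in\Sigma_s:=\{\rho_s(r)+\ri b:\ r\in\R,\ |b|\le c_1s\},
\]
problem \eqref{e:ode} has a unique outgoing solution. It is holomorphic in $\rho$, and, with layerwise $L^2$ norms on any fixed bounded interval,
\[
\langle\rho\rangle\|U\|+\|U'\|+\langle\rho\rangle^{-1}\|U''\|
\le Cs^{-1}\big(\langle\rho\rangle^{-1}\|F\|+\langle\rho\rangle^{1/2}|p_D|+\langle\rho\rangle^{-1/2}|p_N|\big).
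\]
\end{lemma}

\begin{proof}
Subtracting a lifting of $p$ supported within distance $c/\langle\rho\rangle$ of the $y_i$, we may take $p=0$. At $\lambda=0$, an outgoing solution of the homogeneous problem has constant flux $\Im(U'\overline U)$, which is $\le0$ for $y\ll0$ and $\ge0$ for $y\gg0$. So this solution vanishes, the Wronskian is non-zero near $\lambda=0$, and the claim holds for $|r|\le r_0$ with some $r_0>0$. For $r_0\le|r|\le k_++1$ and small $c_1$ we have $\Im\lambda\le-cs$, and we use the self-adjointness of $-\partial_y^2-(k^0)^2$. For larger $|r|$ we have $\Re\lambda-k_+^2\ge c\langle\rho\rangle^2$, and the problem is coercive.
\end{proof}

Define
\[
\Finv a(x):=(2\pi)^{-m}\int_{\R^m}e^{\ri x\cdot\zeta(\xi)}a(\xi)J_s(\xi)\,{\rm d}\xi .
\]
Since the contour is real outside a compact set, $\Finv:L^2\to L^2_{\rm loc}$ is bounded uniformly in $s$. If $F$ has compact support, its Fourier transform $\widehat F$ in $x$ is entire, and $\|\widehat F(\zeta(\cdot),\cdot)\|_{L^2}\le C\|F\|_{L^2}$ with $C$ depending on the support.

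For $\epsilon>0$, Cauchy's theorem in the radial variable moves the Fourier integral for $(-\Delta-(k^0)^2-\ri\epsilon)^{-1}F$ to the contour. There we can let $\epsilon\downarrow0$, by Lemma~\ref{l:ode} and its proof. Thus $R^0F=\Finv\widehat U$, where $\widehat U$ is the outgoing solution of \eqref{e:ode} with source $\widehat F(\zeta,\cdot)$ and $p=0$. The same applies to the swapped two-layer media. It also applies to a homogeneous medium with compactly supported sources and jumps, which covers the Newton potentials and the planar potentials $\mathcal G_j\psi$.

\subsection{Uniqueness}

The next lemma is of a known type, and the use of analyticity in $\xi$ follows \cite{We}. We prove it in order to match our definition of outgoing.

\begin{lemma}\label{l:unique}
For $f=0$, the only solution of the problem in Definition~\ref{d:problem} is $u=0$. The same holds for each swapped two-layer medium.
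\end{lemma}

\begin{proof}
The second statement is a case of the first. Fix $\chi\in C_c^\infty(X)$ with $\chi=1$ near $\overline{X_0}$ and $\partial_y\chi=0$ near $\Gamma^0$. Put $\tilde u=(1-\chi)u$ and $F=(-\Delta-(k^0)^2)\tilde u$. Since $R^0$ inverts $-\Delta-(k^0)^2$ on compactly supported functions, $\tilde u=R^0F$. The flux of $u$ through $\partial X$ vanishes, so $\Im\int\tilde u\overline F=0$.

For $\epsilon>0$, the corresponding imaginary part is the integral over real $\xi$ of a non-negative function. By Fatou's lemma, for almost every $|\xi|<k_-$ the outgoing solution of \eqref{e:ode} with source $\widehat F(\xi,\cdot)$ carries no flux to $y=\pm\infty$. It therefore vanishes for $|y|>R$, where $R$ is the half-width of $X$. Now the solution of \eqref{e:ode} that vanishes for $y<-R$ is entire in $\zeta$. Hence it vanishes for $y>R$ for every $\zeta\in\C^m$, and it is the outgoing solution on the contour. So $u=0$ for $|y|>R$.

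Finally, $u$ is analytic in each component of $\R^d\setminus\Gamma$. If it vanishes on one side of a piece of $\Gamma$, then its Cauchy data vanish on the other side, and it vanishes in the adjacent component. Thus $u=0$.
\end{proof}

\section{Proof of Theorem \ref{t:couple}}\label{s:couple}

By \eqref{e:vj}, $[v_i]_i=w_A\phi_i+f_i/2$ and $[v_{i-1}]_i=-w_A\phi_i+f_i/2$. In terms of $U$ and $V_i$, these relations read
\[
\gamma_i^+U-\gamma_i^-V_i=w_A\phi_i+\tfrac12f_i,\qquad
\gamma_i^-U+\gamma_i^+V_i=w_A\phi_i-\tfrac12f_i .
\]
Their difference is the first equation in \eqref{e:couple}. Their sum and equation \eqref{e:wgf} are, respectively,
\begin{equation}\label{e:sum}
2\{U\}_i+[V_i]_i=2w_A\phi_i,\qquad 2\{U\}_i-[V_i]_i=2\phi_i .
\end{equation}
Hence $\{U\}=\frac12(1+w_A)\phi$ and $[V_i]_i=-(1-w_A)\phi_i=-2\tau_A\{U\}_i$. \qed

\section{The windowed problem in the planar medium}\label{s:planar}

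In this section the medium is planar, $w$ is as in Theorem~\ref{t:main}, and
\[
s:=\varepsilon A^{1/\theta-1},
\]
where $\varepsilon>0$ is small and fixed. Then $s\to0$ as $A\to\infty$, and
\begin{equation}\label{e:s}
s\min(|\eta|,A)\le\varepsilon|\eta|^{1/\theta}\ \text{ for all }\eta,\qquad s^{-3/4}A^{-1}=o(s).
\end{equation}
The second relation is the only use of the condition $\theta<7/3$.

We measure Cauchy data that depend on $\xi$ after multiplication by $\Lambda:={\rm diag}(\langle\xi\rangle^{1/2},\langle\xi\rangle^{-1/2})$. Accordingly, operators on Cauchy data are conjugated by $\Lambda$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^m_\xi)$.

If $b(x)$ is smooth and constant outside a compact set, $b_A$ also denotes multiplication by $b(x/A)$, transferred to $L^2(\R^m_\xi)$ by the ordinary Fourier transform. It is self-adjoint if $b$ is real and non-negative if $b\ge0$. For a matrix function $\mathsf M(\xi)$, Schur's test gives
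\begin{equation}\label{e:comm}
\|b_A\mathsf M-\mathsf Mb_A\|\le C_bA^{-1}\operatorname{Lip}(\mathsf M).
\end{equation}

\subsection{The window on the contour}

If $b$ has compact support and Gevrey order $\theta$, integrating by parts $N$ times and optimising in $N$ gives
\begin{equation}\label{e:PW}
|\widehat b(\eta+\ri\eta')|\le C\exp\Big(-c|\eta|^{1/\theta}+\sup_{x\in\supp b}x\cdot\eta'\Big).
\end{equation}
This applies to $h:=1-\tau=2w/(1+w)$ and to its products with polynomials. The function $h(x/A)\Finv a$ has compact support, and its Fourier transform at $\zeta(\xi)$ is
\begin{equation}\label{e:H}
Ha(\xi):=\Big(\frac A{2\pi}\Big)^m\int\widehat h\big(A(\zeta(\xi)-\zeta(\xi'))\big)a(\xi')J_s(\xi')\,{\rm d}\xi'.
\end{equation}
Thus $T:=I-H$ represents $\tau_A$ on the contour.

\begin{lemma}\label{l:T}
With $h^{pq}:=x_p\partial_qh$,
\[
T=\tau_A-\ri s\sum_{p,q=1}^m h^{pq}_A\,\partial_qg_p+O(s^2+A^{-1})
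\]
in operator norm, where $\partial_qg_p(\xi)$ acts by multiplication.
\end{lemma}

\begin{proof}
Put $\eta=A(\xi-\xi')$ and $b=A(g(\xi)-g(\xi'))$. The argument of $\widehat h$ in \eqref{e:H} is $\eta-\ri sb$, and
\[
|b|\le C\min(|\eta|,A),\qquad b=Dg(\xi')\eta+O(|\eta|^2/A).
\]
By \eqref{e:s} and \eqref{e:PW}, for small $\varepsilon$ the derivatives of $\widehat h$ of order at most two are $O(e^{-c|\eta|^{1/\theta}})$ on the segment from $\eta$ to $\eta-\ri sb$. Also $J_s=1-\ri s\operatorname{div}g+O(s^2)$, and conjugation by $\Lambda$ multiplies the kernel by $1+O(|\eta|/A)$. By Taylor's theorem, the kernel is $(A/2\pi)^m$ times
\[
\widehat h(\eta)-\ri s\sum_{p,q}\partial_qg_p(\xi')\,\partial_{\eta_p}\big(\eta_q\widehat h(\eta)\big)+O\big((s^2+A^{-1})e^{-c|\eta|^{1/\theta}}\big).
\]
Since $\partial_{\eta_p}(\eta_q\widehat h)=-\widehat{h^{pq}}$, Schur's test completes the proof.
\end{proof}

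\subsection{Energy identities and constant windows}

For fixed $\xi$, a \emph{layerwise solution} is an outgoing solution of \eqref{e:ode} with $F=0$ and arbitrary jumps. We parametrise these by their Dirichlet traces from the two outer layers and their Cauchy data at the bottom of each inner layer. All their traces are then entire functions of $\mu_0,\dots,\mu_n$. We write $a(U):=U(y_1-0)$.

The layerwise solution of the $i$th swapped medium with jump $p$ has Dirichlet traces
\[
V^-=-\frac{\mu_{i-1}p_D+p_N}{\mu_{i-1}+\mu_i},\qquad V^+=\frac{\mu_ip_D-p_N}{\mu_{i-1}+\mu_i},
\]
and $2\{V\}=\mathsf S_ip$, where
\begin{equation}\label{e:S}
\mathsf S_i:=\frac1{\mu_{i-1}+\mu_i}\begin{pmatrix}\mu_i-\mu_{i-1}&-2\\-2\mu_{i-1}\mu_i&\mu_{i-1}-\mu_i\end{pmatrix}.
\end{equation}
The vectors $(1,-\mu_{i-1})$ and $(1,\mu_i)$ are eigenvectors of $\mathsf S_i$, with eigenvalues $1$ and $-1$ respectively. Put $\mathsf S:={\rm diag}(\mathsf S_1,\dots,\mathsf S_n)$.

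Let $\omega(\xi):=\ri+\varsigma(\xi)$, where $\varsigma$ is smooth with values in $[0,1]$, equals $0$ for $|\xi|\le k_++\frac12$, and equals $1$ for $|\xi|\ge k_++1$. Let $\mathsf J$ be the Hermitian matrix that acts at each interface by $(p_D,p_N)\mapsto(\omega p_N,\overline\omega p_D)$. For a layerwise solution set
\[
e(U):=-\Re\big(\mathsf J[U],\{U\}\big)_{\C^{2n}}.
\]
This quantity is unchanged when the Cauchy data are multiplied by $\Lambda$.

\begin{lemma}\label{l:energy}
(i) $e(U)\ge|\Im\mu_0|\,|a(U)|^2$ for all $\xi$, and $e(U)\ge cs|\{U\}|^2$ for $|\xi|\ge k_-/4$.

(ii) $\mathsf S$ is bounded, $\operatorname{Lip}(\mathsf S)\le Cs^{-1/2}$, and, for all $u\in L^2$,
\[
\Re\langle\mathsf{JS}\tau_Au,u\rangle\le Cs^{-3/4}A^{-1}\|u\|^2.
\]
\end{lemma}

\begin{proof}
(i) Let
\[
Q:=\mu_0|U(y_1-0)|^2+\mu_n|U(y_n+0)|^2+\sum_{j=1}^{n-1}\int_{y_j}^{y_{j+1}}\big(|U'|^2+\mu_j^2|U|^2\big)\,{\rm d}y .
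\]
Integration by parts gives $Q=-\sum_i\big([U]_{i,N}\overline{\{U\}_{i,D}}+\{U\}_{i,N}\overline{[U]_{i,D}}\big)$, so
\begin{equation}\label{e:Q}
e(U)=\Re(\omega Q)=-\Im Q+\varsigma\Re Q .
\end{equation}
Every term of $Q$ contributes non-negatively to both summands, which proves the first bound. For $k_-/4\le|\xi|\le k_++1$ we have $-\Im\mu_j^2\ge cs$, and hence
\begin{equation}\label{e:Immu}
|\Im\mu_j|\ge cs/|\mu_j|.
\end{equation}
In this range the $L^2$ norm of $U$ on an inner layer controls its Cauchy data there, so $-\Im Q\ge cs|\{U\}|^2$. For $|\xi|\ge k_++1$ we have $\Re\mu_j^2\ge c\langle\xi\rangle^2$, and the trace inequality for $U$ and $U'$ gives $\Re Q\ge c|\{U\}|^2$.

(ii) The bounds on $\mathsf S$ follow from \eqref{e:mu} and \eqref{e:S}. Let $r_j:=\Re(\omega\mu_j)$. Identity \eqref{e:Q} for the swapped media shows that $-\Re(\mathsf{JS}p,p)=|\mathsf Cp|^2$, where the $i$th block of $\mathsf C$ is
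\[
p\mapsto\big(\sqrt{2r_i}\,V^-,\ \sqrt{2r_{i-1}}\,V^+\big).
\]
So $-\mathsf{JS}=\mathsf C^*\mathsf C+\ri\mathsf Z$, with $\mathsf Z$ Hermitian and $\operatorname{Lip}(\mathsf Z)\le Cs^{-1/2}$. In the range of \eqref{e:Immu}, $|\nabla\sqrt{r_j}|\le C(s|\mu_j|)^{-1/2}\le Cs^{-3/4}$. Outside it, $r_j$ is comparable to $\langle\xi\rangle$ and has bounded gradient. Thus $\mathsf C$ is bounded and $\operatorname{Lip}(\mathsf C)\le Cs^{-3/4}$. Now
\begin{align*}
-\Re\langle\mathsf{JS}\tau_Au,u\rangle={}&\langle\tau_A\mathsf Cu,\mathsf Cu\rangle+\Re\langle(\mathsf C\tau_A-\tau_A\mathsf C)u,\mathsf Cu\rangle\\
&+\tfrac12\langle\ri(\mathsf Z\tau_A-\tau_A\mathsf Z)u,u\rangle .
\end{align*}
The first term is non-negative, and \eqref{e:comm} bounds the other two.
\end{proof}

If $\tau$ is replaced by a constant $t$, eliminating the swapped fields from \eqref{e:couple} leaves the map
\[
\mathsf L_tU:=[U]+2t\,\mathsf S\{U\}
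\]
on layerwise solutions.

\begin{lemma}\label{l:frozen}
Let $s=0$, so that $\lambda=|\xi|^2$.

(i) $\mathsf L_t$ is injective if $0<t<1$ and $|\xi|>k_0$.

(ii) The augmented map $U\mapsto(\mathsf L_tU,a(U))$ is injective if $0\le t<1$, and also if $t=1$ and $|\xi|<k_-$.
\end{lemma}

\begin{proof}
The equation $\mathsf L_tU=0$ says that
\begin{equation}\label{e:transfer}
(I+t\mathsf S_i)\gamma_i^+U=(I-t\mathsf S_i)\gamma_i^-U\qquad(1\le i\le n).
\end{equation}
For $t<1$ both matrices are invertible, so $a(U)=0$ implies $U=0$. For $t=1$ both sides vanish, so $\gamma_i^+U\parallel(1,\mu_i)$ and $\gamma_i^-U\parallel(1,-\mu_{i-1})$. Together with the outgoing conditions, this makes $U$ a multiple of both $e^{\mu_jy}$ and $e^{-\mu_jy}$ in layer $j$. If $|\xi|<k_-$ then every $\mu_j\ne0$, so $U=0$. This proves (ii).

For (i), suppose that $U\ne0$. Its Cauchy data never vanish, so $Y:=U'/U$ is well defined in $\C\cup\{\infty\}$. By \eqref{e:transfer}, crossing $y_i$ upwards acts by
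\begin{equation}\label{e:mobius}
Z\mapsto\Big(\frac{1-t}{1+t}\Big)^2Z,\qquad Z:=\frac{Y-\mu_i}{Y+\mu_{i-1}},
\end{equation}
and the factor lies in $(0,1)$. In the bottom layer $Y=\mu_0>0$. As long as the $\mu_j$ are real, $Y$ stays in $(0,\infty)$, because this set is preserved both by \eqref{e:mobius} and by the equation $Y'=\mu_j^2-Y^2$.

Since $\Im(-\mu_{i-1})\ge0$, the half-plane $\{\Im Y<0\}$ corresponds to a convex open set of values of $Z$. Its closure contains $0$, and $0$ is an interior point when $\Im\mu_i<0$. Hence \eqref{e:mobius} preserves $\{\Im Y<0\}$, and at the first $i$ with $\mu_i\notin\R$ it sends $(0,\infty)$ into this half-plane. Within a layer the flux $\Im(U'\overline U)$ is constant, so the half-plane is preserved there too. In the top layer, therefore, $Y>0$ or $\Im Y<0$. This contradicts $Y=-\mu_n$.
\end{proof}

\subsection{Stability}

\begin{lemma}\nm{Stability on the contour}\label{l:stab}
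For all large $A$ the following holds. If $U(\xi)$ is a family of layerwise solutions such that $u:=\{U\}$ and $q:=[U]+2\mathsf STu$ belong to $L^2$, then $\|u\|\le Cs^{-1}\|q\|$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $A\to\infty$ along which $\|u\|=1$ and $\|q\|=o(s)$. All limits below are taken along this sequence.

\smallskip\noindent\emph{Step 1: the energy bound.}
Put $\mathcal E:=\int e(U)\,{\rm d}\xi$. By Lemmas~\ref{l:T} and \ref{l:energy}(ii), and \eqref{e:s},
\begin{equation}\label{e:E}
\mathcal E=-\Re\langle\mathsf Jq,u\rangle+2\Re\langle\mathsf{JS}Tu,u\rangle
\le Cs\sum_{p,p'}\|h_A^{pp'}(\partial_{p'}g_p)u\|+o(s).
\end{equation}
In particular $\mathcal E=O(s)$. Write $a=a(U)$ and let $0<\delta<\frac12$. For $|\xi|\le k_0/2$ we have $|\Im\mu_0|\ge c$. For $k_0/2\le|\xi|\le k_0+\delta$ we have $\Re\mu_0\le C(\delta+s)^{1/2}$, and so $|\Im\mu_0|\ge cs(\delta+s)^{-1/2}$. Lemma~\ref{l:energy}(i) gives
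\begin{equation}\label{e:a}
\|a\|_{L^2(|\xi|\le k_0/2)}\to0,\qquad \limsup\|a\|_{L^2(|\xi|\le k_0+\delta)}\le C\delta^{1/4}.
\end{equation}

\smallskip\noindent\emph{Step 2: freezing the window.}
Let $I\subset[0,1]$ and $\Xi\subset\R^m$ be compact sets such that the augmented map of Lemma~\ref{l:frozen} is injective on $I\times\Xi$. Let $\beta\in C^\infty([0,1])$ be supported in $I$, and let $\kappa\in C_c^\infty(\R^m)$ be supported in $\Xi$. We claim that
\begin{equation}\label{e:freeze}
\limsup\|\beta(\tau)_A\kappa u\|\le C_{I,\Xi,\beta}\limsup\|\kappa a\|,
\end{equation}
and that the left-hand side is zero if $\mathsf L_t$ itself is injective on $I\times\Xi$.

The $\mu_j$ converge uniformly near $\Xi$ as $s\to0$, and the Moore--Penrose left inverse of an injective matrix depends smoothly on it. So, for $t\in I$, small $s$, and $\xi$ near $\Xi$,
\[
u=\mathsf R_t\mathsf L_tU+\mathsf r_ta .
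\]
Here $\mathsf R_t$ and $\mathsf r_t$ are uniformly bounded, $\nabla_\xi\mathsf R_t=O(s^{-1/2})$, and we take $\mathsf r_t=0$ when $\mathsf L_t$ is injective on $I\times\Xi$. Since $\mathsf L_tU=q+2\mathsf S(t-T)u$,
\[
\kappa u=2\kappa\mathsf R_t\mathsf S(t-\tau_A)u+\kappa\mathsf r_ta+o(1).
\]
Suppose first that $\supp\beta\subset[t-\delta_0,t+\delta_0]$. Apply $\beta(\tau)_A$ and commute it with $\kappa\mathsf R_t\mathsf S$. Then bound $\mathsf R_t\mathsf S$ pointwise and commute $\kappa$ to the right. By \eqref{e:comm} the commutators are $o(1)$, so
\[
\|\beta(\tau)_A\kappa u\|\le C\delta_0\|\beta(\tau)_A\kappa u\|+C\|\beta\|_\infty\|\kappa a\|+o(1),
\]
with $C$ depending only on $I$ and $\Xi$, and without the term in $a$ if $\mathsf r_t=0$. Choose $\delta_0=1/(2C)$. A finite partition of unity in $t$ proves the claim.

\smallskip\noindent\emph{Step 3: conclusion.}
Take $\beta=1$ and $\Xi=\{|\xi|\le k_-/2\}$ in \eqref{e:freeze}. With \eqref{e:a} this gives
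\begin{equation}\label{e:low}
\|u\|_{L^2(|\xi|\le k_-/4)}\to0 .
\end{equation}
Next let $\beta\in C_c^\infty(0,1)$ and $\kappa\in C_c^\infty(\R^m)$. Split $\kappa=\kappa'+\kappa''$, where $|\kappa'|\le|\kappa|$, $\kappa'$ is supported in $|\xi|\le k_0+\delta$, and $\kappa''$ is supported in $|\xi|>k_0$. By Lemma~\ref{l:frozen}(i) and Step~2, $\beta(\tau)_A\kappa''u\to0$. For $\kappa'$ we use \eqref{e:freeze} with $\Xi=\{|\xi|\le k_0+1\}$, and then \eqref{e:a}. This gives $\limsup\|\beta(\tau)_A\kappa u\|\le C\delta^{1/4}$ with $C$ independent of $\delta$. Hence $\beta(\tau)_A\kappa u\to0$.

The functions $h^{pp'}$ have compact support and vanish wherever $\tau$ takes one of its extreme values $0$ and $1$. So $\sup|h^{pp'}(1-\beta(\tau))|$ can be made arbitrarily small by the choice of $\beta\in C_c^\infty(0,1)$. The sum in \eqref{e:E} therefore tends to zero, and $\mathcal E=o(s)$. By Lemma~\ref{l:energy}(i), $\|u\|_{L^2(|\xi|\ge k_-/4)}\to0$. Together with \eqref{e:low}, this contradicts $\|u\|=1$.
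\end{proof}

\subsection{Consistency and the planar error estimate}

Write $\bU=(U,V_1,\dots,V_n)$ for a collection of physical and swapped fields, and $\|\bU\|_X$ for the sum of their layerwise $H^1$ norms in $X$. Let $\bF\in L^2(X)^{n+1}$ be a collection of volume sources for these fields, extended by zero.

We first define the solution without a window. On the contour, let $\widehat V_i^\infty$ be the outgoing solution of the $i$th swapped equation with its source and no jump. Let $\widehat U^\infty$ be the outgoing solution of \eqref{e:ode} with its source and jumps $2\{\widehat V_i^\infty\}$. Put
\[
\bU^\infty[\bF]:=\Finv(\widehat U^\infty,\widehat V_1^\infty,\dots,\widehat V_n^\infty).
\]
By Cauchy's theorem this does not depend on $s$. It solves the planar system \eqref{e:couple} with $\tau=0$, $f=0$ and sources $\bF$. Using one fixed $s$ in Lemma~\ref{l:ode} shows that $\|\bU^\infty[\bF]\|_X\le C\|\bF\|_{L^2}$. Each $V_i^\infty$ is outgoing for its swapped medium. If all the $V_i^\infty$ vanish, then so do their sources, and $U^\infty$ is outgoing.

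\begin{lemma}\nm{Consistency}\label{l:cons}
With $u^\infty:=\{\widehat U^\infty\}$, for large $A$,
\[
\|Tu^\infty\|\le Cs^{-3}e^{-csA}\|\bF\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We approximate $u^\infty$ on the contour by the transform of a density supported where $w_A=1$. Before normalisation by $\Lambda$,
\[
u^\infty(\xi)=G(\rho_s(|\xi|))\,\widehat\bF(\zeta(\xi),\cdot).
\]
By two applications of Lemma~\ref{l:ode}, the operator-valued function $G$ is even and holomorphic on $\Sigma_s$, with $\|G(\rho)\|\le Cs^{-2}\langle\rho\rangle^{-1/2}$.

Fix an even function $b$ of Gevrey order $\theta$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $L:=c_2A$, where $c_2\le1$ is such that $w=1$ for $|x|\le2c_2$. With $\mathcal C:=\rho_s(\R)$, define
\[
G^\sharp(\rho):=\frac L{2\pi}\int_{\mathcal C}\widehat b\big(L(\rho-\rho')\big)G(\rho')\,{\rm d}\rho'.
\]
This function is even and entire, and is bounded by a multiple of $e^{L|\Im\rho|}$. Since $|\Im\sqrt{\zeta\cdot\zeta}|\le|\Im\zeta|$, the Paley--Wiener--Schwartz theorem shows that $u^\sharp:=G^\sharp(\sqrt{\zeta\cdot\zeta})\widehat\bF(\zeta,\cdot)$ is the transform of a distribution supported in $|x|\le L+\operatorname{diam}X$. For large $A$ we have $h(x/A)=1$ near this set. So $Tu^\sharp=0$, and $\|Tu^\infty\|\le C\|u^\infty-u^\sharp\|$.

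Write $b'=b_--b_+$, where $b_\pm$ is supported in $\pm[\frac12,1]$ and has integral $1$. Then $\widehat b(z)=(\widehat b_-(z)-\widehat b_+(z))/(\ri z)$. Let $\rho\in\mathcal C$ and $\sigma:=c_1s$. Move the integral defining $G^\sharp$ to $\mathcal C+\ri\sigma$, and then move the part containing $\widehat b_-$ down to $\mathcal C-\ri\sigma$. The residue at $\rho'=\rho$ gives
\[
G^\sharp(\rho)-G(\rho)=\sum_\pm\frac{\mp1}{2\pi\ri}\int_{\mathcal C\pm\ri\sigma}\frac{\widehat b_\pm(L(\rho-\rho'))}{\rho-\rho'}\,G(\rho')\,{\rm d}\rho'.
\]
For $\rho=\rho_s(r)$ and $\rho'=\rho_s(r')\pm\ri\sigma$ we have $|\rho-\rho'|\ge cs$. The number $L(\rho-\rho')$ has real part $\eta=L(r-r')$ and imaginary part $\mp L\sigma+O(s\min(|\eta|,A))$. By \eqref{e:s} and \eqref{e:PW}, for small $\varepsilon$,
\[
|\widehat b_\pm(L(\rho-\rho'))|\le C\exp\big(-\tfrac12L\sigma-c|\eta|^{1/\theta}\big).
\]
Hence $\|G^\sharp(\rho)-G(\rho)\|\le Cs^{-3}e^{-L\sigma/2}\langle\rho\rangle^{-1/2}$ on $\mathcal C$. The last factor absorbs $\Lambda$, and the lemma follows.
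\end{proof}

We say that $\bU$ solves the \emph{planar windowed problem with sources} $\bF$ if it arises, through Definition~\ref{d:wgf} with $f=0$ and \eqref{e:V}, from fields
\[
v_j=\mathcal G_j(w_A\phi_j)-\mathcal G_j(w_A\phi_{j+1})+\mathcal N_jF_j
\]
that satisfy \eqref{e:wgf}. Here $\mathcal N_j$ is the outgoing Newton potential for $-\Delta-k_j^2$, and $\bF$ is formed from the $F_j$ in the same way as $\bU$ is formed from the $v_j$.

\begin{lemma}\nm{Planar error estimate}\label{l:planar}
For large $A$, every solution of the planar windowed problem satisfies
\[
\|\bU-\bU^\infty[\bF]\|_X\le\delta_A\|\bF\|_{L^2},\qquad \delta_A:=C\exp(-cA^{1/\theta}).
\]
If $\bF=0$, then $\bU=0$ in all of $\R^d$.
\end{lemma}

\begin{proof}
The density $\psi=w_A\phi$ has compact support. By \S\ref{s:contour}, $v_j=\Finv\widehat v_j$, where $\widehat v_j$ is the outgoing solution of the constant-coefficient equation whose source and jumps are the transforms of $F_j$ and $\pm\psi$ on the contour. Form $\widehat U$ and $\widehat V_i$ from the $\widehat v_j$, and let $u:=\{\widehat U\}$.

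The first equations in \eqref{e:couple} and \eqref{e:sum} use only the jumps of the $v_j$. So $[\widehat U]_i=2\{\widehat V_i\}$ and $2u_i+[\widehat V_i]=2\widehat\psi_i$. The proof of Theorem~\ref{t:couple} also gives $\psi=h(x/A)\{U\}$, and so $\widehat\psi=Hu$. Thus $[\widehat V_i]=-2(Tu)_i$.

The differences $E:=\widehat U-\widehat U^\infty$ and $E_i:=\widehat V_i-\widehat V_i^\infty$ are layerwise solutions, with
\[
[E_i]=-2\big(T\{E\}+Tu^\infty\big)_i,\qquad [E]+2\mathsf ST\{E\}=-2\mathsf STu^\infty .
\]
By Lemma~\ref{l:stab}, $\{E\}$ and all the jumps are bounded by $Cs^{-1}\|Tu^\infty\|$. If $\bF=0$, they all vanish, and $\bU=0$. In general, Lemmas~\ref{l:ode} and \ref{l:cons} and the boundedness of $\Finv$ give the bound $Cs^{-5}e^{-csA}\|\bF\|_{L^2}$. Finally, $sA=\varepsilon A^{1/\theta}$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proofmain}

We return to the perturbed medium. Call $\bU$ a \emph{local solution with data} $f$ if $\|\bU\|_X<\infty$, its components satisfy their homogeneous Helmholtz equations in $X$, and \eqref{e:couple} holds in $X$ with $\tau_A=0$. With $\chi$ as in the proof of Lemma~\ref{l:unique}, the fields $(1-\chi)\bU$ can be regarded as fields in the planar medium. Their sources are
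\[
\bF(\bU):=2\nabla\chi\cdot\nabla\bU+\bU\Delta\chi .
\]
Define the bounded linear map
\[
\mathcal D\bU:=(1-\chi)\bU-\bU^\infty[\bF(\bU)].
\]
If $\mathcal D\bU=0$ in $X$, then $\chi\bU+\bU^\infty[\bF(\bU)]$ extends $\bU$ to a solution in $\R^d$.

\begin{lemma}\label{l:glue}
Let $\bU$ be a local solution with data $f$.

(i) If $\mathcal D\bU=0$, then $V_i=0$ for all $i$, and the extension of $U$ solves the problem in Definition~\ref{d:problem}.

(ii) $\|\bU\|_X\le C(\|f\|_\cH+\|\mathcal D\bU\|_X)$.
\end{lemma}

\begin{proof}
(i) Each extended $V_i$ is outgoing and has no jump, so it vanishes by Lemma~\ref{l:unique}. Then $V_i^\infty=(1-\chi)V_i=0$, so $U^\infty$ is outgoing. Hence $U$ is outgoing, and $[U]=f$.

(ii) Otherwise there are local solutions with $\|\bU_l\|_X=1$, $f_l\to0$ and $\mathcal D\bU_l\to0$. By Rellich's theorem, a subsequence converges in $L^2(X)$. Apply Caccioppoli's inequality to differences, first for the $V_i$, which have no jumps, and then for $U$, whose jumps are $f_i+2\{V_i\}_i$. This gives layerwise $H^1$ convergence near $\supp\chi$.

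Thus $\bF(\bU_l)$ converges in $L^2$. Both $\chi\bU_l$ and $(1-\chi)\bU_l=\mathcal D\bU_l+\bU^\infty[\bF(\bU_l)]$ therefore converge in $\|\cdot\|_X$. The limit is a local solution of norm one with $f=0$ and $\mathcal D\bU=0$. This contradicts (i) and Lemma~\ref{l:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $A$ be so large that $w_A=1$ on $\overline X$. Suppose that $\phi$ solves \eqref{e:wgf}, and let $\bU_A$ be the associated fields. By Theorem~\ref{t:couple}, $\bU_A$ is a local solution with data $f$.

The functions $(1-\chi)v_j$ satisfy the Sommerfeld condition and jump only across $\Gamma^0$. Since $\partial_y\chi=0$ there, their jumps are $\pm w_A(1-\chi)\phi$, and they satisfy \eqref{e:wgf} with $(1-\chi)\phi$ in place of $\phi$. So $(1-\chi)\bU_A$ solves the planar windowed problem with sources $\bF(\bU_A)$. Lemma~\ref{l:planar} gives $\|\mathcal D\bU_A\|_X\le C\delta_A\|\bU_A\|_X$. For large $A$, Lemma~\ref{l:glue}(ii) then gives
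\begin{equation}\label{e:final}
\|\bU_A\|_X\le C\|f\|_\cH,\qquad \|\mathcal D\bU_A\|_X\le C\delta_A\|f\|_\cH .
\end{equation}

If $f=0$, then $\bU_A=0$ in $X$, and so $\bF(\bU_A)=0$. By Lemma~\ref{l:planar}, $(1-\chi)\bU_A=0$ everywhere. Hence $\phi=2\{U_A\}/(1+w_A)=0$, and Lemma~\ref{l:fredholm} gives unique solvability.

For general $f$, the difference $\bU_A-\bU_{A'}$ is a local solution with zero data. By Lemma~\ref{l:glue}(ii) and \eqref{e:final},
\[
\|\bU_A-\bU_{A'}\|_X\le C(\delta_A+\delta_{A'})\|f\|_\cH .
\]
So $\bU_{A'}$ converges as $A'\to\infty$ to a local solution with data $f$ that is annihilated by $\mathcal D$. By Lemmas~\ref{l:glue}(i) and \ref{l:unique}, its first component extends to the unique solution $u$. Letting $A'\to\infty$ in the last inequality proves the estimate. The constant $c$ comes from \S\ref{s:planar}, where it depends only on $w$, $\theta$ and the planar medium.
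\end{proof}

\appendix
\section{Two layers with a jump in the normal derivative}

Let $n=1$, $\alpha>0$, $P:={\rm diag}(1,\alpha)$ and $\mathsf E:=\frac12(I+P)={\rm diag}(1,\kappa)$, where now $\kappa:=(1+\alpha)/2$. We omit the interface index, and replace the transmission condition by
\[
\gamma^+u=P\gamma^-u+f.
\]
The planar operator is self-adjoint in $L^2$ with weight $\alpha$ below the interface and $1$ above, and outgoing is defined by limiting absorption for this operator. With the unknown $\phi$ approximating $\gamma^-u$, the WGF equation is
\begin{equation}\label{e:wgf2}
\mathsf E\phi+\tfrac12f=\{v_0+v_1\},\qquad v_0:=-\mathcal G_0(w_A\phi),\quad v_1:=\mathcal G_1(w_AP\phi+f).
\end{equation}
As before, $U_A:=v_j$ in $\Omega_j$.

\begin{theorem}\nm{Two layers, any smooth window}\label{t:two}
For every window, \eqref{e:wgf2} is uniquely solvable for all large $A$, and, for every $N$,
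\[
\|U_A-u\|_{H^1(X\setminus\Gamma)}\le C_NA^{-N}\|f\|_\cH .
\]
If $w$ has Gevrey order $\theta>1$, the factor $C_NA^{-N}$ can be replaced by $C\exp(-cA^{1/\theta})$.
\end{theorem}

\begin{proof}
The calculation of \S\ref{s:couple} now gives
\[
\gamma^+U-P\gamma^-U=f+\gamma^-V+P\gamma^+V,\qquad [V]=-(1-w_A)\mathsf E\phi,\qquad w_A\phi=\gamma^-U+\gamma^+V .
\]
Where $w_A=1$, this system is again triangular, and $V$ has no jump. Lemmas~\ref{l:ode} and \ref{l:unique} hold with the same proofs in the weighted space. We define $\bU^\infty[\bF]$ and local solutions using this system. The argument of \S\ref{s:proofmain} then applies once we have the analogues of Lemmas~\ref{l:fredholm} and \ref{l:planar}.

\smallskip\noindent\emph{Step 1: the Fredholm property.}
By the proof of Lemma~\ref{l:fredholm}, we may replace both kernels by that of $-\Delta+1$, up to a compact operator. The operator acting on $\psi=w_A\phi$ then becomes triangular, with diagonal entries $I$ and $\kappa+(\alpha-1)w_AK'$. Here $K'$ is the adjoint double-layer operator of $-\Delta+1$ on $\Gamma$.

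Let $e^\pm$ be the energies of the single-layer potential of $\varphi$ on the two sides of $\Gamma$. The single-layer inner product on $H^{-1/2}(\Gamma)$ satisfies $(\varphi,\varphi)=e^-+e^+$ and $(K'\varphi,\varphi)=\frac12(e^--e^+)$. Since $\kappa>|\alpha-1|/2$, the operator $\kappa+(\alpha-1)K'$ is coercive.

The kernel of $K'$ vanishes between two points of the flat part of $\Gamma$, and it decays exponentially. So $(1-w_A)K'$ is compact for large $A$, and $\kappa+(\alpha-1)w_AK'$ is Fredholm of index zero on $H^{-1/2}(\Gamma)$. It acts as $\kappa I$ modulo densities supported in $\supp w_A$, and so it also has index zero on that subspace.

\smallskip\noindent\emph{Step 2: the equation on the contour.}
For a Gevrey window take $s$ as in \S\ref{s:planar}. For a general window take $s=MA^{-1}\log A$, with $M$ fixed and arbitrary. In both cases $s\to0$ and $sA\to\infty$. Let $W$ be given by \eqref{e:H} with $w$ in place of $h$. Then $W=w_A+O(s)$, by the proof of Lemma~\ref{l:T}. For a general window that proof uses, in place of \eqref{e:s} and \eqref{e:PW}, the bounds
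\[
s\min(|\eta|,A)\le M\log(3+|\eta|),\qquad |\partial^\beta\widehat w(\eta+\ri\eta')|\le C_{\beta,l}\langle\eta\rangle^{-l}e^{C|\eta'|}\quad\text{for all }l.
\]
The planar windowed problem becomes
\[
(\mathsf E+\mathsf BW)\widehat\phi=\widehat\ell,\qquad
\mathsf B=\begin{pmatrix}0&b_1\\b_2&0\end{pmatrix},\quad b_1=\frac\alpha{2\mu_1}-\frac1{2\mu_0},\quad b_2=\frac{\mu_1-\mu_0}2,
\]
where $\widehat\ell$ is the mean Cauchy trace of the sum of the transformed Newton potentials. Eliminating $\widehat\phi_N$ leaves the scalar operator $\kappa-b_1Wb_2W$ acting on $\widehat\phi_D$.

\smallskip\noindent\emph{Step 3: stability.}
Put $z=\mu_1/\mu_0$ and $Z=z+\alpha/z$. Then
\[
-4b_1b_2=Z-2\kappa,\qquad \Re Z\ge0,\qquad |Z|\le Cs^{-1/2},\qquad \Im Z=(1-\alpha|z|^{-2})\Im z,
\]
and $(k_0-k_1)\Im z\ge0$. We can therefore choose a smooth real function $\beta=\beta(|z|)$ such that
\begin{itemize}
\item $|\beta|\le1$ and $\beta\Im Z\ge0$;
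\item $\beta=0$ whenever $|Z|\le1$;
\item $|\beta|=1$ for $|z|$ near $0$ and near $\infty$.
\end{itemize}
The multiplier $\nu:=(1+\ri\beta)/(1+Z)$ satisfies
\[
\Re\nu=\frac{1+\Re Z+\beta\Im Z}{|1+Z|^2}\ge cs^{1/2},\qquad
\Re(\nu Z)=\frac{\Re Z+|Z|^2-\beta\Im Z}{|1+Z|^2}\ge0 .
\]
The quadratic form $\mu_0\mu_1(1+Z)=\mu_0\mu_1+\mu_1^2+\alpha\mu_0^2$ does not vanish when $\mu_0,\mu_1$ lie in the closed fourth quadrant and are not both zero. Hence $\nu$, $\nu b_1$ and $b_2$ are bounded, with Lipschitz constants $O(s^{-1/2})$. With the smooth function $\tilde w:=(2-w^2)^{1/2}$, \eqref{e:comm} gives
\[
\nu(\kappa-b_1Wb_2W)=\tfrac\kappa2\,\tilde w_A\nu\tilde w_A+\tfrac14\,w_A\nu Zw_A+O(s+s^{-1/2}A^{-1}).
\]
The error is $o(s^{1/2})$, so this operator has real part at least $cs^{1/2}$. Since $|b_1|+|b_2|\le Cs^{-1/2}\langle\xi\rangle^{-1}$, it follows that $\|(\mathsf E+\mathsf BW)^{-1}\|\le Cs^{-l}$ for an absolute constant $l$.

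\smallskip\noindent\emph{Step 4: the planar error.}
We have
\[
\det(\mathsf E+\mathsf B)=\frac{(\mu_0+\mu_1)(\alpha\mu_0+\mu_1)}{4\mu_0\mu_1}.
\]
The density $\widehat\phi^\infty:=(\mathsf E+\mathsf B)^{-1}\widehat\ell$ generates the fields $\bU^\infty[\bF]$. It has the form $G\widehat\bF$, with $G$ even and holomorphic on $\Sigma_s$ and $\|G(\rho)\|\le Cs^{-l}\langle\rho\rangle^{-1/2}$, after increasing $l$.

The proof of Lemma~\ref{l:cons} uses only that the window operator is bounded and reproduces transforms of densities supported where $w_A=1$. For a general window we take the auxiliary function $b$ there to be of Gevrey order $2$, which is allowed because $s=o(A^{-1/2})$. Thus
\[
\|(I-W)\widehat\phi^\infty\|\le Cs^{-l-1}e^{-csA}\|\bF\|_{L^2},
\]
with $c$ independent of $M$. Moreover
\[
(\mathsf E+\mathsf BW)(\widehat\phi-\widehat\phi^\infty)=\mathsf B(I-W)\widehat\phi^\infty ,
\]
and the errors in the fields $\widehat v_j$ are the potentials of $W\widehat\phi-\widehat\phi^\infty$ and $P(W\widehat\phi-\widehat\phi^\infty)$. Step~3 now gives Lemma~\ref{l:planar} with $\delta_A=Cs^{-l'}e^{-csA}$, where $l'$ is an absolute constant. For a Gevrey window this is the stated rate. For a general window it is $O(A^{l'-cM})$, and $M$ is arbitrary.
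\end{proof}

\end{document}
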